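\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Bt}{\widetilde{\mathcal B}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\bt}{\widetilde b}
\newcommand{\at}{\widetilde\alpha}
\newcommand{\dd}{\partial}
\newcommand{\ddd}{{\rm d}}
\newcommand{\DR}{{\rm DR}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{ithm}{Theorem}
\newtheorem{icor}{Corollary}
\theoremstyle{definition}
\newtheorem{irem}{Remark}

\begin{document}
\title[Strong monodromy conjecture for cones]{Strong monodromy conjecture for cones and\\ L\^e--Yomdin singularities in arbitrary dimension}
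\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $f$ define a reduced hypersurface $Z\subset\PP^{n-1}$ of degree $d$. Assume that the reduced Bernstein--Sato polynomial at each point of $Z$ has at most one root greater than $-n/d$, and none greater than $1-n/d$. We prove that $-n/d$ is a root of $b_f(s)$ unless $f$ is annihilated by a linear vector field of nonzero trace. The singularities need not be isolated or weighted homogeneous. If they are isolated, the assumption concerns at most one point. We deduce the strong monodromy conjecture for the $p$-adic and topological zeta functions, in every dimension, for cones over hypersurfaces whose singularities are isolated and weighted homogeneous or ordinary, and for all superisolated and L\^e--Yomdin singularities with such a tangent cone.
\end{abstract}
\maketitle

\part*{Introduction}
\noindent
The strong monodromy conjecture predicts that the real parts of the poles of the zeta functions of a polynomial are roots of its Bernstein--Sato polynomial. Let $Z\subset Y:=\PP^{n-1}$ be a reduced hypersurface of degree $d\geqslant2$ with $n\geqslant3$, and let $f$ be a defining polynomial. The vertex of the cone contributes one candidate pole, $-n/d$. The Steenbrink spectrum does not always account for it: for isolated singularities, the formula of Jung, Saito and Yoon \cite[Theorem 1]{JSY} shows that $n/d$ disappears from the spectrum of $f$ once a singular point of $Z$ has a spectral number in $[\frac nd-1,\frac nd)$. One must then either find the root by other means or show that there is no pole.

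For $P\in Z$ with local equation $h$, put $\bt_P(s):=b_{h,P}(s)/(s+1)$. Let $\Rc_P$ be the set of roots of $\bt_P(-s)$, \emph{counted with multiplicities}. Its minimum $\at_P$ is the minimal exponent, with $\at_P=\infty$ at smooth points. We use the following condition.
\medskip

\noindent(R)\quad For every $P\in Z$, at most one member of $\Rc_P$ is smaller than $\frac nd$, and $\at_P\geqslant\frac nd-1$.
\medskip

\noindent
The last inequality is automatic if $d\geqslant n$. A \emph{dilation} of $f$ is a vector field $\xi=\sum c_{ij}x_i\dd_{x_j}$, with $c_{ij}\in\C$, such that $\xi f=0$ and $\tr\xi:=\sum c_{ii}\ne0$. Put $\omega:=\ddd x_1\wedge\dots\wedge\ddd x_n$.

\begin{ithm}\label{T1}
Assume {\rm(R)}. The class of $\omega/\ddd f$ in $H^{n-1}(f^{-1}(1),\C)$ vanishes if and only if $f$ has a dilation. If $f$ has no dilation, then $-n/d$ is a root of $b_f(s)$, and also of $b_{F,0}(s)$ for every convergent power series $F$ with initial form $f$.
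\end{ithm}

The singular locus may have any dimension here. The zeta functions are recalled in Section~\ref{S1}.

\begin{icor}\label{C1}
Assume {\rm(R)}, and let $K$ be a $p$-adic field over which $f$ is defined. If the strong monodromy conjecture over $K$ holds for $f$ away from the origin, then it holds for $f$.
\end{icor}

We say that $P$ is \emph{semi-weighted-homogeneous} if $h=h_0+h_+$ in suitable local coordinates with positive rational weights $w_1,\dots,w_{n-1}$, where $h_0$ has weighted degree $1$ and an isolated singularity, and the monomials of $h_+$ have weighted degree greater than $1$. Then $\at_P=\sum w_i$. The point is \emph{ordinary} if the $w_i$ can be taken equal.

\begin{ithm}\label{T2}
Assume that $Z$ has only isolated singularities. Then $\at_P\geqslant(n-1)/d$ for every $P$, and at most one point satisfies $\at_P<n/d$. Condition {\rm(R)} holds if there is no such point, or if this point is semi-weighted-homogeneous and
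\medskip

\noindent{\rm(W)}\quad all monomials of $h_+$ have weighted degree at least $1+\frac nd-\at_P$.
\medskip

\noindent
Condition {\rm(W)} is satisfied if the point is weighted homogeneous or ordinary, and also whenever its weights have a common denominator not exceeding $d$.
\end{ithm}

A point with $\at_P<n/d$ will be called \emph{exceptional}. Theorem~\ref{T2} places no restriction on the other singular points.

A \emph{L\^e--Yomdin singularity} with tangent cone $Z$ is given by a polynomial
\begin{equation}\label{1}
F=f+g+(\text{terms of degree}>d+r),
\end{equation}
where $r\geqslant1$, and $g$ is homogeneous of degree $d+r$ and vanishes at no singular point of $Z$. It is an isolated singularity, called \emph{superisolated} if $r=1$. For $P\in{\rm Sing}\,Z$ put
\[
\at'_P:=(n+r\at_P)/(d+r).
\]

\begin{ithm}\label{T3}
Assume that all singular points of $Z$ are semi-weighted-homogeneous, and that the exceptional point, if there is one, satisfies {\rm(W)}. Then the strong monodromy conjecture holds for $f$, and it holds at the origin for every $F$ as in \eqref{1}. This is true for the topological zeta function, and for Igusa's zeta functions over every $p$-adic field over which the data are defined.

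More precisely, the real parts of the poles lie in
\[
\{-1,-n/d\}\cup\{-\at_P\}_P\ \text{ for }f,\qquad\{-1,-n/d\}\cup\{-\at'_P\}_P\ \text{ for }F.
\]
The numbers $-\at_P$ and $-\at'_P$ are roots of $b_f(s)$ and $b_{F,0}(s)$ respectively. If $f$ has no dilation, $-n/d$ is a root of both. If $f$ has one, $-n/d$ does not occur unless it equals another member of the list.
\end{ithm}

For ordinary singularities the dilations can be listed.

\begin{icor}\label{C2}
Assume that $Z$ has only ordinary singularities and is not a cone. If $n=3$, assume also that $Z$ is not the union of $d-1$ concurrent lines and one further line. Then $b_f(-n/d)=0$.
\end{icor}

For $n=3$ this is the vanishing to which the conjecture for curves with ordinary singularities is reduced in \cite[Remark 5]{JSY}.

\begin{irem}
The closest results are due to Bath and Veys \cite{BV} and Saito \cite{Sa4}. They obtain the root $-n/d$ in the absence of a dilation when \emph{all} singular points are isolated and weighted homogeneous, and the criterion in terms of the trace is theirs. From it they deduce the conjecture for $n=3$, and Saito also for $n\geqslant4$ when all singular points are analytically homogeneous. The conjecture is known for isolated semi-weighted-homogeneous singularities \cite{BBV} and for hyperplane arrangements \cite{DY}, \cite{Wu}. For superisolated and L\^e--Yomdin \emph{surface} singularities, the weak form, about monodromy eigenvalues, is proved in \cite{ACLM} and \cite{AGGL} without any hypothesis on the singular points of the curve $Z$. Theorem~\ref{T3} gives the strong form in all dimensions under the stated hypothesis.
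\end{irem}

\begin{irem}
The argument in \cite{Sa4} rests on the $E_2$-degeneration of the pole order spectral sequence, which requires weighted homogeneity. We use the strictness of the Hodge filtration instead. Condition (R) says that $f^{-n/d}$ misses the expected step of that filtration by at most one. So if the volume form is exact, it has a primitive given by a vector field on $\PP^{n-1}$. When $\at_P\geqslant n/d$ everywhere, the nonvanishing is a standard consequence of the theory of Hodge ideals; see \cite{Pa} for the relation of this case with geometric invariant theory.
\end{irem}

\begin{irem}
We have not proved the conjecture for all cones over hypersurfaces with isolated singularities. The vertex is left undecided when the exceptional point has two or more members of $\Rc_P$ below $n/d$. The first assertion of Theorem~\ref{T1} can already fail with two, see Section~\ref{S10}. We also do not treat non-reduced $f$, the motivic zeta function, or the orders of poles, on which \cite{BV} and \cite{Sa4} have results in their cases.
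\end{irem}

Part 1 collects the tools. Part 2 contains the proofs of the theorems and corollaries, and Part 3 gives examples.

\tableofcontents
\numberwithin{equation}{section}

\part{Preliminaries}
\noindent
This part deals with $p$-adic integrals, the Hodge filtration, and periods. Throughout the paper we write
\[
\alpha:=n/d=k+\beta\qquad(k\in\N,\ 0<\beta\leqslant1).
\]

\section{Zeta functions}\label{S1}
Let $K$ be a finite extension of $\Q_p$, with ring of integers $\OO_K$, uniformizer $\varpi$, and residue field of order $q$. We say that our data are \emph{defined over $K$} if they are defined over a finitely generated subfield of $\C$ which is embedded in $K$. In Theorem~\ref{T3} the data are the polynomials, the singular points, and the local coordinates at these points. The coordinates may be taken polynomial by truncation.

For a character $\chi$ of $\OO_K^*$, put $\kappa(a):=\chi(a\varpi^{-{\rm ord}\,a})|a|^s$. For a locally constant function $\Phi$ on $K^n$ with compact support, Igusa's zeta function is
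\[
Z_F(s,\chi,\Phi):=\int_{K^n}\Phi\,\kappa(F)\,|\ddd x|.
\]
It is rational in $q^{-s}$, see \cite{Ig}. The strong monodromy conjecture over $K$ says that the real part of each pole is a root of $b_F(s)$, for all $\chi$ and $\Phi$. ``Away from the origin'' restricts this to $\Phi(0)=0$. ``At the origin'' restricts it to $\Phi$ supported near $0$ and uses $b_{F,0}(s)$.

Let $Z^{\rm top}_{F,0}(s)$ be the local topological zeta function, and suppose that $F$ is defined over a number field. By \cite[Th\'eor\`eme 2.2]{DL}, each pole of $Z^{\rm top}_{F,0}(s)$ is a pole of $Z_F(s,1,{\bf 1}_{\varpi\OO_K^n})$ for infinitely many unramified extensions $K$ of almost every completion.

The next lemma is the invariance argument familiar from prehomogeneous vector spaces, cf.\ \cite{Ig}.

\begin{lem}\label{L1.1}
Suppose that $s_0$ is a pole of $Z_f(s,\chi,\Phi)$ for some $\Phi$, but for no $\Phi$ with $\Phi(0)=0$. Then $\re s_0=-\alpha$, and $f$ has no dilation.
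\end{lem}

\begin{proof}
The leading Laurent coefficient at $s_0$ is $c\,\Phi(0)$ with $c\ne0$. If $\varphi\in{\rm GL}_n(K)$ satisfies $f\circ\varphi=\lambda f$, then
\[
Z_f(s,\chi,\Phi\circ\varphi)=\kappa(\lambda)^{-1}|\det\varphi|^{-1}Z_f(s,\chi,\Phi).
\]
Hence $\kappa(\lambda)|\det\varphi|=1$ at $s=s_0$. Taking $\varphi=\varpi\cdot{\rm id}$ gives $\re s_0=-\alpha$.

Suppose that $f$ has a dilation. Then $\det$ is nontrivial on the identity component of the stabilizer of $f$ in ${\rm GL}_n$, hence on a maximal $K$-torus of this group. Being defined over $K$, it is nontrivial on the maximal split subtorus. So there is $\varphi$ with $\lambda=1$ and $|\det\varphi|\ne1$, a contradiction.
\end{proof}

Let $(u,y)$ be coordinates on $K\times K^{n-1}$, and let $H$ be an analytic function on a compact open set $A$. Call $(A,H)$ \emph{regular} if $\ddd H\ne0$ on $\{H=0\}$ and $\ddd_yH\ne0$ on $\{H=u=0\}$. Put
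\begin{gather*}
T(A,H):=\int_A\kappa(u)^d|u|^{n-1}\kappa(H)\,|\ddd u\,\ddd y|,\qquad
S(A,H):=\int_{A\cap\{u=0\}}\kappa(H)\,|\ddd y|,\\
\zeta:=\int_{\OO_K}\kappa(u)^d|u|^{n-1}|\ddd u|.
\end{gather*}
The poles of $\zeta$ are simple and satisfy $\kappa(\varpi)^dq^{-n}=1$.

\begin{lem}\label{L1.2}
Fix $\chi$, and let $(A,H)$ be regular.

{\rm(a)} The poles of $S(A,H)$ and of $T(A,H)-\zeta S(A,H)$ have real part $-1$.

{\rm(b)} If $H_\varepsilon$ is an analytic family with $H_0=H$, then $T(A,H_\varepsilon)$ and $S(A,H_\varepsilon)$ do not depend on $\varepsilon$ for $|\varepsilon|$ small.
\end{lem}

\begin{proof}
Partition $A$ into small balls, each avoiding those of the sets $\{H=0\}$ and $\{u=0\}$ which do not contain its center. If $H\ne0$ at the center, we may assume that $\kappa(H_\varepsilon)$ is constant on the ball and independent of small $\varepsilon$. If $u\ne0$ at the center, we may assume that $\kappa(u)^d|u|^{n-1}$ is constant.

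If $H=0$ at the center, complete $H_\varepsilon$ to a coordinate system by some of the given coordinates, including $u$ when $u=0$ at the center. For a small ball and small $\varepsilon$, these coordinates map the ball bijectively onto a fixed coset of a lattice, and the absolute value of the Jacobian is a fixed constant. This proves (b).

After splitting the coset into polydiscs, $T$ becomes a sum of products of one-variable integrals. The integral in $H$ has poles only on $\re s=-1$. The integral in $u$ is entire if its disc misses $0$, and differs from $\zeta$ by an entire function otherwise. This proves (a).
\end{proof}

\section{Hodge filtration}\label{S2}
Let $h$ be a local equation of $Z$ at $P$. Put
\[
\B:=\OO[\dd_t]\delta\ \subset\ \Bt:=\OO[\dd_t,\dd_t^{-1}]\delta,\qquad s:=-\dd_tt,
\]
where $\delta=\delta(t-h)$, so that $\dd_ts=(s-1)\dd_t$. Both modules have a decreasing filtration $V$ such that $s+a$ is nilpotent on ${\rm Gr}_V^a$. We use the following facts from \cite{Sa2}. Each $V^a\Bt$ is a module over $\D[s,\dd_t^{-1}]$, and
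\begin{gather}
\dd_t^jV^a\Bt=V^{a-j}\Bt,\qquad\B\cap V^a\Bt=V^a\B\ \ (a\leqslant1),\label{2.1}\\
\delta\in V^a\Bt\ \ (a\leqslant\at_P),\qquad\bt_P(s)\delta\in\dd_t^{-1}\D[s,\dd_t^{-1}]\delta.\label{2.2}
\end{gather}

Let $\M$ be the $\D_Y$-module whose local sections are the $\phi f^{-\alpha}$, with $\phi$ a homogeneous rational function of degree $n$ having poles only along $Z$. It is an eigenspace of the direct image of the structure sheaf under the map $f^{-1}(1)\to Y$, which is a cyclic \'etale covering of $Y\setminus Z$. Hence $\M$ is a filtered direct summand of the $\D_Y$-module underlying a mixed Hodge module \cite[\S2]{MP1}, and the cohomology of its de Rham complex is a direct summand of $H^\bullet(f^{-1}(1),\C)$.

Locally $\M=\OO(*Z)h^{-\beta}$. Its Hodge filtration vanishes in negative degrees, and for $j\geqslant0$ it is given by \cite[Theorem A$'$]{MP2}:
\begin{equation}\label{2.3}
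F_j\M=\Bigl\{\sum_{i=0}^jQ_i\,v_i\,h^{-\beta-i}\ \Bigm|\ v_i\in\OO,\ \sum_{i=0}^jv_i\dd_t^i\delta\in V^\beta\B\Bigr\},
\end{equation}
where $Q_i:=\beta(\beta+1)\cdots(\beta+i-1)\ne0$. The map $v\,\dd_t^i\delta\mapsto Q_ivh^{-\beta-i}$ in this formula is evaluation at $s=-\beta$, after identifying $\delta$ with $h^s$. In particular $F_j\M$ is contained in the line bundle
\[
L_j:=\OO\,h^{-\beta-j}\cong\OO_Y\bigl(d(\beta+j)\bigr).
\]
This line bundle is ample for $j\geqslant0$, and $L_k\cong\OO_Y(n)$.

\begin{lem}\label{L2.1}
Under {\rm(R)}, we have $F_j\M=L_j$ for $0\leqslant j\leqslant k-1$, and $L_k\subset F_{k+1}\M$. If $\at_P\geqslant\alpha$ for all $P$, then also $F_k\M=L_k$.
\end{lem}

\begin{proof}
If $\beta+j\leqslant\at_P$, then $\dd_t^j\delta\in V^\beta\B$ by \eqref{2.1} and \eqref{2.2}, so $F_j\M=L_j$ near $P$. This proves everything except the inclusion $L_k\subset F_{k+1}\M$ at a point with $\gamma:=\at_P<\alpha$.

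At such a point, $\delta\in V^\gamma\Bt$ and $\gamma+1\geqslant\alpha$. So \eqref{2.2} gives $\bt_P(s)\delta\in V^\alpha\Bt$. By (R), $\bt_P(s)=(s+\gamma)c(s)$, where $c(-a)\ne0$ for all $a<\alpha$. Thus $c(s)$ is bijective on $V^\gamma\Bt/V^\alpha\Bt$, and therefore
\[
(s+\gamma)\delta\in V^\alpha\Bt.
\]
Applying $\dd_t^k$ and using \eqref{2.1}, we get
\[
(s-k+\gamma)\dd_t^k\delta\in V^\beta\B\cap\bigoplus_{i=0}^{k+1}\OO\,\dd_t^i\delta.
\]
The value of this element at $s=-\beta$ is $(\gamma-\alpha)Q_kh^{-\alpha}$. It belongs to $F_{k+1}\M$ by \eqref{2.3}, and it generates $L_k$ because $\gamma\ne\alpha$.
\end{proof}

Let $F_\ell\DR(\M)$ be the subcomplex of the de Rham complex whose term in degree $n-1-i$ is $\Omega_Y^{n-1-i}\otimes F_{\ell-i}\M$. By the strictness of direct images of mixed Hodge modules under projective morphisms \cite[Theorem 2.14]{Sa1}, the maps
\begin{equation}\label{2.4}
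H^{n-1}\bigl(Y,F_\ell\DR(\M)\bigr)\to H^{n-1}\bigl(Y,\DR(\M)\bigr)
\end{equation}
are injective.

\section{Periods and roots}\label{S3}
The method of the following lemma goes back to Malgrange \cite{Ma}, Varchenko \cite{Va1} and Loeser \cite{Lo}.

\begin{lem}\label{L3.1}
Let $F$ be a holomorphic germ at $0\in\C^n$, and let $\pi:(\C^n,0)\to(\C^n,0)$ be holomorphic. Give the coordinates $z$ of the source positive integer weights. Let $F_0$ and $\omega_0$ be the initial forms of $F\circ\pi$ and $\pi^*\omega$, of weighted degrees $N>0$ and $\nu$. If $\omega_0/\ddd F_0$ has nonzero integral over a compact cycle $\Gamma\subset F_0^{-1}(1)$, then $b_{F,0}(-\nu/N)=0$.
\end{lem}

\begin{proof}
Write $\varepsilon\cdot z$ for the weighted scaling, and put $F_\varepsilon(z):=\varepsilon^{-N}F(\pi(\varepsilon\cdot z))$. This is holomorphic in $(\varepsilon,z)$ near $\{0\}\times\Gamma$, and $F_0$ is a submersion along $F_0^{-1}(1)$. So $\Gamma$ extends to a continuous family of cycles $\Gamma_\varepsilon\subset F_\varepsilon^{-1}(1)$.

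For $\tau=\varepsilon^N$ with $\varepsilon>0$ small, the cycle $\Gamma(\tau):=\pi(\varepsilon\cdot\Gamma_\varepsilon)$ lies in $F^{-1}(\tau)$ and tends to $0$. For each holomorphic germ $\phi$ we get
\begin{equation}\label{3.1}
I_\phi(\tau):=\int_{\Gamma(\tau)}\phi\,\omega/\ddd F\ \in\ \tau^{\nu/N-1}\,\C\{\tau^{1/N}\}.
\end{equation}
The coefficient of $\tau^{\nu/N-1}$ in $I_1$ is $\int_\Gamma\omega_0/\ddd F_0\ne0$.

Let $\delta=\delta(t-F)$. The map $\phi\,\dd_t^j\delta\mapsto\dd_\tau^jI_\phi$ transforms $t,\dd_t$ into $\tau,\dd_\tau$. It vanishes on the image of each $\dd_{x_i}$, by the formula $\dd_\tau\int_{\Gamma(\tau)}\eta=\int_{\Gamma(\tau)}\ddd\eta/\ddd F$ for $(n-1)$-forms $\eta$. Apply it to the functional equation $b_{F,0}(s)\delta=\sum_js^jP_j\,t\delta$, where $P_j\in\D$. Writing $P_j\equiv\phi_j$ modulo $\sum_i\dd_{x_i}\D$, we obtain
\[
b_{F,0}(-\dd_\tau\tau)\,I_1=\sum_j(-\dd_\tau\tau)^j\,\tau I_{\phi_j}.
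\]
By \eqref{3.1} the right-hand side has no term in $\tau^{\nu/N-1}$. Hence $b_{F,0}(-\nu/N)=0$.
\end{proof}

\part{Proof of the main theorems}
\noindent
We first treat arbitrary singularities, then isolated ones, and finally the roots and poles in Theorem~\ref{T3}.

\section{Proof of Theorem~\ref{T1}}\label{S4}
Let $\theta$ be the Euler vector field, and put $\eta:=f^{-\alpha}\iota_\theta\omega$. This is a nowhere vanishing section of $\Omega_Y^{n-1}\otimes L_k$, and its pullback to $f^{-1}(1)$ is $d$ times $\omega/\ddd f$. Contraction with $\eta$ identifies the tangent sheaf $\Theta_Y$ with $\Omega_Y^{n-2}\otimes L_k$. Every global vector field on $Y$ comes from a linear vector field $\xi$ on $\C^n$. Since $\xi$ commutes with $\theta$, Cartan's formula gives
\begin{equation}\label{4.1}
\ddd(\iota_\xi\eta)=(\tr\xi-\alpha\,\xi f/f)\,\eta.
\end{equation}
Hence $\eta$ is exact if $f$ has a dilation.

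Conversely, suppose that the class of $\omega/\ddd f$ vanishes. By Lemma~\ref{L2.1}, $\eta$ is a section of the last term of $F_{k+1}\DR(\M)$. By \eqref{2.4}, its class in $H^{n-1}(Y,F_{k+1}\DR(\M))$ is zero.

Consider the spectral sequence
\[
E_1^{n-1-i,\,b}=H^b\bigl(Y,\Omega_Y^{n-1-i}\otimes F_{k+1-i}\M\bigr)\ \Longrightarrow\ H^{n-1-i+b}\bigl(Y,F_{k+1}\DR(\M)\bigr).
\]
The term $E_\infty^{n-1,0}$ is a subspace of the abutment, so $\eta\in E_1^{n-1,0}$ vanishes in $E_\infty^{n-1,0}$. The differential $\ddd_i$ into this position comes from a subquotient of
\[
H^{i-1}\bigl(Y,\Omega_Y^{n-1-i}\otimes F_{k+1-i}\M\bigr).
\]
For $i\geqslant2$, the sheaf $F_{k+1-i}\M$ is zero or an ample line bundle by Lemma~\ref{L2.1}, so this group vanishes by Bott's theorem. Therefore $\eta$ lies in the image of $\ddd_1$. That is, $\eta$ is the differential of a global section of
\[
\Omega_Y^{n-2}\otimes F_k\M\ \subset\ \Omega_Y^{n-2}\otimes L_k\cong\Theta_Y.
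\]
By \eqref{4.1}, there is a linear vector field $\xi$ with $\tr\xi-\alpha\,\xi f/f=1$. Thus $\xi f=cf$ for a constant $c$, and $\xi-(c/d)\theta$ annihilates $f$ and has trace $1$. This proves the first assertion.

If $f$ has no dilation, then $\omega/\ddd f$ has a nonzero period on $f^{-1}(1)$. The second assertion follows from Lemma~\ref{L3.1}, with $\pi={\rm id}$ and all weights equal to $1$. \qed
\medskip

We record a variant for Section~\ref{S9}. Suppose that $\at_P\geqslant\alpha$ for all $P$. Then the same argument applies to $F_k\DR(\M)$. If $\eta$ were exact, it would have a primitive in
\[
H^0(Y,\Omega_Y^{n-2}\otimes F_{k-1}\M)\subset H^0(Y,\Theta_Y(-d))=0.
\]
Hence
\begin{equation}\label{4.2}
\text{if $f$ has a dilation, then $\at_P<\alpha$ for some $P\in Z$.}
\end{equation}

\section{Proof of Corollary~\ref{C1}}\label{S5}
Let $s_0$ be a pole of $Z_f(s,\chi,\Phi)$. If it is also a pole for some $\Phi$ with $\Phi(0)=0$, then $\re s_0$ is a root by hypothesis. Otherwise Lemma~\ref{L1.1} shows that $\re s_0=-\alpha$ and that $f$ has no dilation. Then $\re s_0$ is a root by Theorem~\ref{T1}. \qed

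\section{Proof of Theorem~\ref{T2}}\label{S6}
The first step is Varchenko's semicontinuity argument \cite{Va2}. We normalize the spectral numbers of $(Z,P)$ to lie in $(0,n-1)$, so that the smallest is $\at_P$.

Choose coordinates such that $\{x_n=0\}$ is transversal to $Z$ and misses its singular points. The family $f(x_1,\dots,x_{n-1},\varepsilon)$ deforms a homogeneous isolated singularity of degree $d$ in $n-1$ variables, whose spectrum is
\begin{equation}\label{6.1}
(t^{1/d}+\dots+t^{(d-1)/d})^{n-1}.
\end{equation}
For $\varepsilon\ne0$ the zero fiber has exactly the singularities of $Z$. By \cite{St}, in any interval $(a,a+1]$ the singular points of $Z$ together have at most as many spectral numbers as \eqref{6.1}.

The only spectral number of \eqref{6.1} below $\alpha$ is $(n-1)/d$, and it has multiplicity one. Taking $a+1<(n-1)/d$ gives $\at_P\geqslant(n-1)/d>\alpha-1$ for all $P$. Taking $a+1$ slightly less than $\alpha$ then shows that
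\begin{equation}\label{6.2}
\text{the singular points of $Z$ together have at most one spectral number below $\alpha$.}
\end{equation}
In particular there is at most one exceptional point, and (R) holds at all other points.

Now let $P$ be exceptional and semi-weighted-homogeneous, and assume (W). Put $\gamma:=\at_P$ and $e:=\alpha-\gamma$. Let $y$ be the local coordinates. As in the proof of Lemma~\ref{L3.1}, each cycle $\Delta\subset h_0^{-1}(1)$ gives a family $\Delta(\tau)\subset h^{-1}(\tau)$. These families span the vanishing homology, since the weighted scaling deforms $h$ to $h_0$ with constant Milnor number. If $\phi$ is weighted homogeneous of degree $j$, then (W) gives a Puiseux series
\[
\int_{\Delta(\tau)}\phi\,\ddd y/\ddd h=\tau^{\gamma+j-1}\Bigl(\int_\Delta\phi\,\ddd y/\ddd h_0+O(\tau^e)\Bigr).
\]

The Brieskorn module of $h_0$ has a weighted homogeneous basis over $\C[h_0]$, whose weights are the spectral numbers of $h_0$. These are also the spectral numbers of $h$. So if $\int_\Delta\phi\,\ddd y/\ddd h_0\ne0$, then $\gamma+j$ is a spectral number plus a nonnegative integer. By \eqref{6.2} and $\gamma+1>\alpha$, either $j=0$ or $\gamma+j\geqslant\alpha$. Hence every period of a holomorphic form is a Puiseux series of the shape
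\begin{equation}\label{6.3}
c\,\tau^{\gamma-1}+O(\tau^{\alpha-1}).
\end{equation}

The same is true for the periods of elements of the saturation $\widetilde H''=\sum_i(\dd_tt)^iH''$ of the Brieskorn lattice $H''$ of $h$. By Malgrange's theorem \cite{Ma}, $\bt_P(s)$ is the minimal polynomial of $-\dd_tt$ on $\widetilde H''/t\widetilde H''$. By \eqref{6.3}, its only root greater than $-\alpha$ is $-\gamma$, and this root is simple. So (R) holds.

Finally, (W) is trivial if $h_+=0$. If the weights have a common denominator $m\leqslant d$, the monomials of $h_+$ have weighted degree at least $1+1/d$, while $e\leqslant1/d$. For an ordinary point we can take $m$ to be its multiplicity. \qed

\section{Proof of the assertions on roots in Theorem~\ref{T3}}\label{S7}
Condition (R) holds by Theorem~\ref{T2}. So Theorem~\ref{T1} gives the root $-\alpha$ for both $f$ and $F$ when there is no dilation. The number $-1$ is always a root. Each $-\at_P$ is a root of $b_f(s)$, because the local Bernstein--Sato polynomials of $Z$ divide $b_f(s)$. It remains to show that $b_{F,0}(-\at'_P)=0$.

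Fix a singular point $P$, with local coordinates $y$ as in the definition, and put $\gamma:=\at_P$. Let $\psi(y)$ be a local section of $\C^n\setminus\{0\}\to Y$, and put $\pi(u,y):=u\,\psi(y)$. Then
\begin{equation}\label{7.1}
F\circ\pi=u^dH,\qquad H=h(y)+u^rG(u,y),\qquad\pi^*\omega=J(y)\,u^{n-1}\ddd u\wedge\ddd y.
\end{equation}
Here $h=f\circ\psi$, $J(0)\ne0$, and $c:=G(0,0)=g(\psi(0))\ne0$. Changing $h$ by a unit only rescales its initial form $h_0$.

Choose $m$ such that the $mw_i$ and $b:=m/r$ are integers, and give these weights to the $y_i$ and to $u$. The initial form of $H$ is $H_0=h_0+cu^r$. In the notation of Lemma~\ref{L3.1} we have
\begin{equation}\label{7.2}
F_0=u^dH_0,\qquad N=db+m,\qquad\nu=nb+m\gamma,\qquad\nu/N=\at'_P.
\end{equation}
Put $v:=cu^{d+r}$. Then $F_0^{-1}(1)$ is given by $h_0(y)=u^{-d}(1-v)$. On it, $\omega_0/\ddd F_0$ is a nonzero constant multiple of $u^{n-1-d}\,\ddd u\wedge(\ddd y/\ddd h_0)$.

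Since $\ddd y$ is part of a basis of the Brieskorn module of $h_0$, there is a cycle $\Delta\subset h_0^{-1}(1)$ with $\int_\Delta\ddd y/\ddd h_0\ne0$. Let $u$ move along a circular arc so that $v=e^{i\vartheta}$ with $0\leqslant\vartheta\leqslant2\pi$. Over $u$, place the cycle obtained from $\Delta$ by multiplying each $y_j$ by $(u^{-d}(1-v))^{w_j}$, using one continuous branch of the logarithm. At both ends of the arc this cycle shrinks to the point $y=0$. So we obtain a compact cycle $\Gamma\subset F_0^{-1}(1)$, an image of the suspension of $\Delta$.

The integral of $\ddd y/\ddd h_0$ over the slice at $u$ is a nonzero constant times $(u^{-d}(1-v))^{\gamma-1}$. Put $a:=(n-d\gamma)/(d+r)$. Then $\int_\Gamma\omega_0/\ddd F_0$ is a nonzero multiple of the beta integral
\[
\int_0^{2\pi}e^{ia\vartheta}(1-e^{i\vartheta})^{\gamma-1}\ddd\vartheta=\frac{2\pi e^{i\pi a}\,\Gamma(\gamma)}{\Gamma(1-a)\,\Gamma(a+\gamma)}.
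\]
We have $a+\gamma=\at'_P>0$. By Theorem~\ref{T2} we also have $n-d\gamma\leqslant1$, so $1-a>0$. The integral is therefore nonzero, and Lemma~\ref{L3.1} gives $b_{F,0}(-\at'_P)=0$. \qed

\section{Proof of the assertions on poles in Theorem~\ref{T3}}\label{S8}
Fix $K$ and $\chi$. We use the charts \eqref{7.1} over $K$, also at the other points of $Y(K)$, with sections $\psi$ of norm $1$.

\subsection*{Contribution of a singular point}
Let $\sigma$ be the weighted scaling of $(u,y)$ by $\varpi$, and put $A:=\OO_K^n\setminus\sigma(\OO_K^n)$. The pair $(A,H_0)$ is regular, because $h_0$ has an isolated singularity. Put
\[
T_P:=T(A,H_0),\quad S_P:=S(A,H_0),\quad\rho'_P:=\kappa(\varpi)^Nq^{-\nu},\quad\rho_P:=\kappa(\varpi)^mq^{-m\at_P}.
\]
Apply Lemma~\ref{L1.2}(b) to the family $\varepsilon^{-m}H(\varepsilon\cdot(u,y))$ at $\varepsilon=\varpi^i$. For all large $i$ it gives
\[
T(\sigma^iA,H)=(\rho'_P)^i\,T_P,\qquad S(\sigma^iA,H)=\rho_P^i\,S_P.
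\]
Summing over $i\geqslant j$, we get for the box $B_P:=\sigma^j(\OO_K^n)$, with any large $j$,
\begin{equation}\label{8.1}
T(B_P,H)=\frac{(\rho'_P)^j}{1-\rho'_P}\,T_P,\qquad S(B_P,H)=\frac{\rho_P^j}{1-\rho_P}\,S_P.
\end{equation}
The zeros of $1-\rho'_P$ and $1-\rho_P$ have real parts $-\at'_P$ and $-\at_P$ respectively.

\subsection*{The cone}
The second formula in \eqref{8.1} involves only $h$. Away from the origin, $f$ is locally a unit times a local equation of $Z$. So for $\Phi(0)=0$, the poles of $Z_f(s,\chi,\Phi)$ have real part $-1$ or one of the $-\at_P$. By Lemma~\ref{L1.1}, any other pole has real part $-\alpha$ and can occur only if $f$ has no dilation. This is the assertion for $f$.

\subsection*{The L\^e--Yomdin singularity}
Let $\Phi$ be such that its support contains no singular point of $F^{-1}(0)$ other than $0$. Partition $Y(K)$ into the sets $B_P\cap\{u=0\}$ and finitely many small balls $V$ containing no singular point of $Z$. Put $B_V:=D\times V$ with $D$ a small disc around $0$, so that $(B_V,H)$ is regular.

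The images of the $B_P$ and $B_V$ form a compact open neighborhood of $0$, and they are disjoint away from $0$. We may assume that $\Phi$ is constant on this neighborhood, and that $|J|$ is a constant $J_P$ or $J_V$ on each piece. The complement of the neighborhood contributes only poles with real part $-1$. By Lemma~\ref{L1.2}(a) and \eqref{8.1}, we have modulo functions with only such poles
\begin{equation}\label{8.2}
Z_F(s,\chi,\Phi)\equiv\Phi(0)\Bigl(\zeta\sum_VJ_V\,S(B_V,H)+\sum_PJ_P\,\frac{(\rho'_P)^j}{1-\rho'_P}\,T_P\Bigr).
\end{equation}
Moreover $S(B_V,H)$, $S_P$ and $T_P-\zeta S_P$ have poles only on $\re s=-1$. So the real parts of the poles of $Z_F(s,\chi,\Phi)$ lie among $-1$, $-\alpha$ and the $-\at'_P$.

Suppose now that $f$ has a dilation, and that $\alpha$ differs from $1$ and from all $\at'_P$. Then $\alpha$ also differs from all $\at_P$, since $\at'_P-\alpha=r(\at_P-\alpha)/(d+r)$. A pole $s_0$ of \eqref{8.2} with real part $-\alpha$ would be simple and would be a pole of $\zeta$. By \eqref{7.2},
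\[
\rho'_P=\rho_P\,\bigl(\kappa(\varpi)^dq^{-n}\bigr)^b,
\]
so $\rho'_P=\rho_P$ at $s_0$. The residue of \eqref{8.2} at $s_0$ is therefore $\Phi(0)$ times the residue of
\[
\zeta\Bigl(\sum_VJ_V\,S(B_V,H)+\sum_PJ_P\,\frac{\rho_P^j}{1-\rho_P}\,S_P\Bigr)=Z_f(s,\chi,{\bf 1}_{\OO_K^n}).
\]
This last residue is zero by the case of the cone. This proves the assertion for $F$.

\subsection*{The topological zeta function}
The assertions on poles involve only $n$, $d$, $r$, the weights, and whether $f$ has a dilation. Specialize the data at a general closed point of a finitely generated $\Q$-algebra of definition. This preserves all of these, as well as the numerical data and Euler characteristics of an embedded resolution. We may thus assume that the data are defined over a number field.

For almost all completions and their unramified extensions $K$, the set $\varpi\OO_K^n$ contains no singular point of $F^{-1}(0)$ other than $0$. So the assertions for $Z^{\rm top}_{f,0}(s)$ and $Z^{\rm top}_{F,0}(s)$ follow from the $p$-adic ones and the theorem of Denef and Loeser recalled in Section~\ref{S1}.

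Together with Section~\ref{S7}, this shows that the real part of every pole is a root, and Theorem~\ref{T3} is proved. \qed

\section{Proof of Corollary~\ref{C2}}\label{S9}
By Theorems~\ref{T1} and \ref{T2}, it suffices to show that $f$ has no dilation. Suppose that $\xi$ is one. We may replace $\xi$ by its semisimple part, since the stabilizer of $f$ is an algebraic group.

By \eqref{4.2} there is an exceptional point $P$. Its multiplicity $m$ satisfies $(n-1)/m<n/d$. If $m=2$, then $d<2n/(n-1)\leqslant3$, so $d=m$ and $Z$ is a cone. Hence $m\geqslant3$.

The flow of $\xi$ fixes $P$. So we may assume that $\xi=\sum c_ix_i\dd_{x_i}$ and $P=[0:\dots:0:1]$. Write
\[
f=\sum_{j\geqslant m}x_n^{d-j}A_j(x_1,\dots,x_{n-1}),\qquad\deg A_j=j.
\]
Each summand is annihilated by $\xi$. The hypersurface $\{A_m=0\}\subset\PP^{n-2}$ is smooth of degree at least $3$, so its group of projective automorphisms is finite. Hence $c_1=\dots=c_{n-1}$.

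This common value differs from $c_n$, for otherwise $\xi$ would be a multiple of $\theta$. So only one summand occurs, and $f=x_n^{d-m}A_m$. Since $Z$ is reduced and is not a cone, $d=m+1$. Since its singularities are isolated, $n=3$. This is the excluded union of lines. \qed

\part{Examples}
\noindent
The first example shows that (R) cannot be relaxed to allow two roots. The other two illustrate the alternatives in Theorem~\ref{T3}.

\section{Example I}\label{S10}
Let $f=z(xz+y^2)(xz+y^2+yz)$, so that $\alpha=3/5$. On the chart $z=1$, the functions $a=x+y^2$ and $b=x+y^2+y$ are coordinates with constant Jacobian. The form $\eta$ of Section~\ref{S4} is a constant multiple of $(ab)^{-3/5}\ddd a\wedge\ddd b$, and hence is exact.

Nevertheless $f$ has no dilation. A dilation would preserve each component of $Z$. It would thus induce an affine vector field $\xi$ on the chart, with $\xi a=\lambda a$ and $\xi b=\mu b$. Since $\xi y=(\mu-\lambda)a+\mu y$ is affine, we get $\mu=\lambda$. Since $\xi x=\lambda(x-y^2)$ is affine, we get $\lambda=0$. The dilation would then be a multiple of $\theta$, which is impossible.

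The curve has one node and one further singular point $P=[1:0:0]$. The latter is resolved by three blowups, with numerical data $(N,\nu)=(3,2),(6,3),(8,4)$. By \cite{Li}, the members of $\Rc_P$ below $1$ have the form $(\nu+j)/N$ with $j\in\N$. So the only possible one below $3/5$ is $1/2$, and its multiplicity is at most two. By Theorem~\ref{T1} the multiplicity is exactly two.

\section{Example II}\label{S11}
Let $f=x_nA+B$, where $A,B\in\C[x_1,\dots,x_{n-1}]$ are general forms of degrees $d-1$ and $d$, with $d>n$. The only singular point is $P=[0:\dots:0:1]$. It is ordinary, and it is exceptional because $\at_P=(n-1)/(d-1)<n/d$. By \cite[Theorem 1]{JSY}, the multiplicity of $n/d$ in the spectrum of $f$ is zero. Yet $b_f(-n/d)=0$ by Corollary~\ref{C2}. For $F=f+x_n^{d+r}$, the three possible real parts of poles $-1$, $-n/d$ and $-\at'_P$ are all roots of $b_{F,0}(s)$.

\section{Example III}\label{S12}
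Let $f=x_nx_1^{d-1}+x_2^d+\dots+x_{n-1}^d$, with $d\geqslant3$ and $d\ne n$. The only singular point $P=[0:\dots:0:1]$ is weighted homogeneous, with $\at_P=\frac1{d-1}+\frac{n-2}d<\frac nd$. The vector field $(d-1)x_n\dd_{x_n}-x_1\dd_{x_1}$ is a dilation. By Theorem~\ref{T3}, the candidate $-n/d$ is not the real part of a pole, either for $f$ or for any L\^e--Yomdin singularity with this tangent cone.

\end{document}
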